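\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\nn}[2]{\|#1\|_{(#2)}}
\newcommand{\sn}[2]{[#1]_{(#2)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Inverting even Calder\'on-Zygmund operators\\ in fractional Sobolev spaces on domains}
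\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^d$ be a bounded domain with boundary of class $B^{s+1-1/p}_{p,p}$, where $sp>d$. We prove that every smooth, homogeneous and even Calder\'on-Zygmund operator truncated to $\Omega$ is bounded in $F^s_{p,q}(\Omega)$. We also prove that an operator built from such truncations and from multiplications by $F^s_{p,q}$ functions is invertible in $F^s_{p,q}(\Omega)$ as soon as it is invertible in $L^2(\Omega)$.

The dimension and the smoothness are arbitrary, the conclusions extend to all smaller integrability exponents, and the domain may be divided into pieces whose boundaries touch. As a consequence, principal quasiconformal mappings and solutions of elliptic systems with piecewise regular coefficients keep the full fractional Sobolev regularity of the data.
\end{abstract}

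\section{Introduction}

Let $T$ be a singular integral operator in $\R^d$, $d\ge2$, and let $T_\Omega f=\chi_\Omega T(\chi_\Omega f)$ be its truncation to an open set $\Omega$. This article deals with two problems. The first is to read from the shape of $\partial\Omega$ that $T_\Omega$ is bounded in a fractional Sobolev space. The second is to solve equations such as $h-T_\Omega(\mu h)=g$ in that space with no loss of regularity. We work in the Triebel-Lizorkin scale $F^s_{p,q}$, which contains the Bessel potential spaces $W^{s,p}$ ($q=2$) and the Besov spaces $B^s_{p,p}$ ($q=p$). On an open set $U$, the space $F^s_{p,q}(U)$ consists of restrictions and carries the quotient norm.

We call $T$ an \emph{even Calder\'on-Zygmund operator} if it acts on $\C^N$-valued functions by $\widehat{Tf}=m\widehat f$, where the $N\times N$ matrix $m$ is $C^\infty$ in $\R^d\setminus\{0\}$ and
\[
m(t\xi)=m(\xi)\qquad\text{for all real }t\ne0.
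\]
Equivalently, $T$ is a constant matrix plus a principal value convolution whose kernel is smooth, even and homogeneous of degree $-d$. The basic examples are the Beurling transform $\mathcal B$ in the plane and the projection $\nabla\Delta^{-1}\Div$ onto gradients.

Following work of Cruz, Mateu and Orobitg \cite{CMO} and of Prats and Tolsa \cite{PT}, Prats and Saksman reduced the first problem to a single test.

\begin{theorem*}[see \cite{PS}]
Suppose that $1<p,q<\infty$ and $d/p<s<1$. On a bounded uniform domain $\Omega$, the truncation of a convolution Calder\'on-Zygmund operator of order $s$ is bounded in $F^s_{p,q}(\Omega)$ exactly when $T_\Omega1\in F^s_{p,q}(\Omega)$.
\end{theorem*}

Further testing theorems for integer smoothness are in \cite{DGW1}. They leave open which domains pass the test. For the Beurling transform, Cruz and Tolsa \cite{CT} ($s\le1$) and Prats \cite{P1} ($s\in\mathbb N$) showed that it suffices to have a boundary of class $B^{s+1-1/p}_{p,p}$. Tolsa \cite{To} showed that this is necessary when $s\le 1$ and the Lipschitz constant is small.

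These results were motivated by the second problem, since the principal solution of $\bar\partial f=\mu\,\partial f$ is given by $\bar\partial f=(I-\mu\mathcal B)^{-1}\mu$. The following is due to Prats for integer $s$ and to Astala, Prats and Saksman for $s<1$.

\begin{theorem*}[see \cite{P2,APS}]
Let $\Omega\subset\C$ be a bounded domain with boundary of class $B^{s+1-1/p}_{p,p}$, where $sp>2$ and either $s\in\mathbb N$ or $s<1$. If $\mu\in W^{s,p}(\Omega)$ vanishes off $\Omega$ and $\|\mu\|_{L^\infty}<1$, then the principal solution belongs to $W^{s+1,p}(\Omega)$.
\end{theorem*}

For $s<1$ the result of \cite{APS} covers all the spaces $F^s_{p,q}$ with $1<q<\infty$, and quantitative estimates for $s=1$ are given in \cite{DGW2}. The proofs in \cite{P2,APS} adapt a Fredholm scheme of Iwaniec \cite{Iw}, which was brought to domains by Mateu, Orobitg and Verdera \cite{MOV}. They depend on complex analysis and on the explicit iterates of $\mathcal B$. For general even operators in $\R^d$, boundedness is known in H\"older and Zygmund classes \cite{MOV,Va}. When the boundary and the coefficients are $C^\infty$, both problems belong to the calculus of Boutet de Monvel \cite{BdM}.

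Here we solve both problems for all even operators, in every dimension and for every smoothness. Throughout the paper,
\begin{equation}\label{eqIndices}
1<p\le p_0<\infty,\qquad 1<q<\infty,\qquad s>d/p_0 .
\end{equation}
The exponent $p_0$ measures the boundary and the coefficients, and $p$ measures the solution. The main case is $p=p_0$, but every $s>0$ and $1<p<\infty$ occurs for some $p_0$.

\begin{definition}\label{defComposite}
Let $D_1,\dots,D_J\subset B(0,M)$ be distinct nonempty open sets, any two of which are nested or disjoint. Assume that for every $j$ and $z\in\partial D_j$ there are orthonormal coordinates and a function $\gamma$ of norm at most $M$ in $B^{s+1-1/p_0}_{p_0,p_0}(\R^{d-1})$ such that $D_j$ and $\{x_d>\gamma(x')\}$ coincide in $B(z,1/M)$. We call $\Omega=\bigcup D_j$ a \emph{composite domain}, with \emph{pieces}
\[
\Omega_j=D_j\setminus\bigcup\{\overline{D_i}:D_i\subsetneq D_j\}.
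\]
The space $X^s_{p,q}$ consists of the functions on $\Omega$ with $\|f\|_{X^s_{p,q}}=\sum_{j=1}^J\|f\|_{F^s_{p,q}(\Omega_j)}<\infty$.
\end{definition}

For $J=1$ we have $X^s_{p,q}=F^s_{p,q}(\Omega)$. For $J>1$ the boundaries may touch along arbitrary closed sets, so the pieces may have cusps and arbitrarily thin parts. Let $\mathfrak A$ be the algebra generated by the truncations $T_\Omega$ of all even Calder\'on-Zygmund operators and by the multiplications by matrix functions in $X^s_{p_0,q}$. It contains the identity and is closed under adjoints in $L^2(\Omega)$.

\begin{theorem}\label{theoBounded}
On a composite domain, every operator in $\mathfrak A$ is bounded in $X^s_{p,q}$. In particular, if $\Omega\subset\R^d$ is a bounded domain with boundary of class $B^{s+1-1/p}_{p,p}$ and $sp>d$, then $T_\Omega$ is bounded in $F^s_{p,q}(\Omega)$ for every even Calder\'on-Zygmund operator $T$.
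\end{theorem}

The main theorem says that invertibility is decided in $L^2$.

\begin{theorem}\label{theoMain}
Let $\Omega$ be a composite domain and $S\in\mathfrak A$. The following are equivalent:
\begin{enumerate}
\item[a)] $S$ is invertible in $L^2(\Omega)$.
\item[b)] $S$ and $S^*$ are invertible in $X^s_{p_0,q}$.
\end{enumerate}
In that case $S$ is invertible in $L^u(\Omega)$ for all $1<u<\infty$ and in $X^s_{p,q}$ for all $1<p\le p_0$.
\end{theorem}

Both theorems come from the following uniform estimate, in which $\mu$ also denotes multiplication by $\mu$.

\begin{theorem}\label{theoEstimate}
Let $\Omega$ be a composite domain, $T$ an even Calder\'on-Zygmund operator and $\|\mu\|_{X^s_{p_0,q}}\le M$. Assume that $I-T_\Omega\mu$ has an inverse of norm at most $M$ in $L^2(\Omega)$. Then it is invertible in $L^u(\Omega)$ for $1<u<\infty$, and
\[
\|(I-T_\Omega\mu)^{-1}g\|_{X^s_{p,q}}\le C\|g\|_{X^s_{p,q}}.
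\]
The constant depends only on $T$, $J$, $M$ and the indices. In particular, it does not depend on the distances between the boundaries.
\end{theorem}

For the Beltrami equation this removes the restriction on $s$ in \cite{P2,APS}, and it allows two coefficients and several domains.

\begin{corollary}\label{coroBeltrami}
Let $\Omega\subset\C$ be a composite domain and $p=p_0$. Let $\mu,\nu\in X^s_{p,q}$ vanish off $\Omega$, with $|\mu|+|\nu|\le\theta<1$. Then the principal solution of $\bar\partial f=\mu\,\partial f+\nu\,\overline{\partial f}$ satisfies $Df\in X^s_{p,q}$. Hence $f\in F^{s+1}_{p,q}(\Omega_j)$ for every piece $\Omega_j$ which is a Lipschitz domain.
\end{corollary}

Another special case is the system which models composite materials.

\begin{corollary}\label{coroSystems}
Let $\Omega$ be a composite domain. Let $A=I$ off $\Omega$ and $\|A-I\|_{X^s_{p_0,q}}\le M$, and assume that $\operatorname{Re}\int A\nabla\phi\cdot\overline{\nabla\phi}\ge M^{-1}\int|\nabla\phi|^2$ for all $\phi\in C_c^\infty(\R^d;\C^n)$. For $F\in X^s_{p,q}$, extended by zero, there is a unique gradient $\nabla v\in L^p(\R^d)$ with $\Div(A\nabla v)=\Div F$, and
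\[
\|\nabla v\|_{X^s_{p,q}}\le C\|F\|_{X^s_{p,q}},
\]
where $C$ depends only on $n$, $J$, $M$ and the indices.
\end{corollary}

Estimates independent of the distance between the interfaces were discovered by Li and Vogelius \cite{LV} and extended in \cite{LN,DX}. Those papers work in H\"older norms. We know of no earlier estimate of this kind in the fractional Sobolev scale.

The proof uses neither a T(1) theorem nor Fredholm theory. At each point and scale we approximate the solution by one polynomial on each piece. Because $T$ is even, it acts on the jumps of such a function as a triangular map of finite rank. Thus one polynomial determines all the others, however thin the pieces are. A dimension count for flat laminates shows that these approximants suffice.

Several ingredients are borrowed. The pointwise classes go back to Calder\'on and Zygmund \cite{CZ}. The blow-up argument follows the pattern of Simon \cite{Si} and Serra \cite{Se}. Laminates serve as local models in \cite{LV,LN}. The use of evenness is related to the transmission property \cite{BdM} and to the cancellation exploited in \cite{BC,MOV}.

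The paper is arranged as follows. Section \ref{secDomains} records the combinatorics of composite domains, and Section \ref{secSpaces} describes the spaces through polynomial approximation. Section \ref{secJump} computes the action of $T$ across an interface. Section \ref{secKey} contains the Key Lemma \ref{lemKey}, a pointwise estimate from which all the results are deduced in Section \ref{secProofs}.

\medskip
{\bf Notation.} We write $x=(x',x_d)$ and $B_R=B(0,R)$. The relation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $T$, $d$, $N$, $J$, the indices and the constants $M$, $M_1$. It never depends on the point or on the scale. The relation $A\approx B$ means $A\lesssim B\lesssim A$.

\section{On composite domains}\label{secDomains}

Put $D_0=\R^d$, $\Omega_0=\R^d\setminus\overline\Omega$, $\Gamma_j=\partial D_j$ and $\chi_j=\chi_{D_j}$. The letters $a,b,c$ run over $\{0,\dots,J\}$ and $j$ runs over $\{1,\dots,J\}$. The pieces $\Omega_a$ partition $\R^d$ up to a null set.

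Let $j'$ be the index of the smallest $D_a$ which strictly contains $D_j$. The pairs $(j,j')$ are the edges of a tree with root $0$. We have $\chi_j=1$ on $\Omega_a$ if $j$ is $a$ or an ancestor of $a$, and $\chi_j=0$ on $\Omega_a$ otherwise. Therefore, for any functions $f_a$,
\begin{equation}\label{eqTree}
\sum_a\chi_{\Omega_a}f_a=f_0+\sum_j\chi_j(f_j-f_{j'})\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{lemPath}
If a ball meets $\Omega_a$ and $\Omega_b$, then it meets $\Gamma_j$ for every edge $(j,j')$ of the path joining $a$ and $b$.
\end{lemma}
\begin{proof}
For such an edge, $\chi_j$ takes different values on $\Omega_a$ and on $\Omega_b$.
\end{proof}

Fix an integer $k\ge0$. Let $\PP$ be the space of $\C^N$-valued polynomials of degree at most $k$; when we approximate a matrix function, we use matrix-valued ones. Put $|P|_R=\sup_{B_R}|P|$. For $P\in\PP$, $R'\ge R$ and measurable $E\subset B_R$ with $|E|\gtrsim|B_R|$, we have the standard inequalities
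\begin{equation}\label{eqPolynomials}
|P|_{R'}\lesssim(R'/R)^k|P|_R,\qquad |P|_R\lesssim\fint_E|P|.
\end{equation}

A \emph{tuple} is a family $P=(P_0,\dots,P_J)$ of elements of $\PP$. We put $|P|=\max_a|P_a|_1$, and we also write $P$ for the function $\sum_a\chi_{\Omega_a}P_a$.

\section{Fractional Sobolev spaces and local approximation}\label{secSpaces}

Besides $k$, fix $1<u<\infty$ and $k<\kappa<k+1$. Define
\[
\av f{x,R}=\Big(\fint_{B(x,R)}|f|^u\Big)^{1/u},\qquad
\nn f{x,r}=\sup_{R\ge r}\frac{\av f{x,R}}{R^\kappa},\qquad
\sn f{x,r}=\min_{P\in\PP}\nn{f-P}{x,r},
\]
and $f^*(x)=\sup_R\av f{x,R}$. We omit $x$ when $x=0$. The space $Y=\{f:\nn f{x,r}<\infty\}$ does not depend on $x$ or $r$, and the polynomials it contains are those of $\PP$.

For a Lipschitz function $\gamma$ on $\R^{d-1}$, define
\[
\beta_\gamma(x,r)=\min_{\tilde\gamma}\ \sup_{y'}\frac{|\nabla\gamma(y')-\nabla\tilde\gamma(y')|}{(r+|x_d-\gamma(x')|+|y'-x'|)^\kappa},
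\]
where $\tilde\gamma$ runs over the real polynomials of degree at most $k+1$. The quantities $\nn f{x,r}$, $\sn f{x,r}$ and $\beta_\gamma(x,r)$ are \emph{slowly varying}: they change by bounded factors if $(x,r)$ is replaced by $(y,r')$ with $r'\approx r$ and $|x-y|\lesssim r$. For a function $\omega(x,r)\ge 0$ put
\[
\mathcal S\omega(x)=\Big(\sum_{n\ge0}\big(2^{n(s-\kappa)}\omega(x,2^{-n})\big)^q\Big)^{1/q}.
\]

\begin{lemma}\label{lemOscillation}
Let $k=\lfloor s\rfloor$, $s<\kappa<k+1$ and $1<u<\min\{p,q\}$. Then $\|\mathcal S[f]\|_{L^p}\lesssim\|f\|_{F^s_{p,q}}$. If $\gamma$ is as in Definition \ref{defComposite}, then $\|\mathcal S\beta_\gamma\|_{L^{p_0}(B)}\lesssim1$ for every ball $B$ of radius $1$.
\end{lemma}

\begin{proof}
In this proof all radii are powers of $2$. Let $\osc f(x,R)=\min_{P\in\PP}\av{f-P}{x,R}$. The characterization by oscillations \cite[Theorem 3.5.1]{Tr2} gives
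\[
\Big\|\Big(\sum_{R<1}(R^{-s}\osc f(\cdot,R))^q\Big)^{1/q}\Big\|_{L^p}\lesssim\|f\|_{F^s_{p,q}}.
\]
Compare the best approximations on consecutive balls by means of \eqref{eqPolynomials}. Since $\kappa>k$, we get
\[
\sn f{x,r}\lesssim\sum_{R\ge r}R^{-\kappa}\osc f(x,R)\lesssim f^*(x)+\sum_{r\le R<1}R^{-\kappa}\osc f(x,R).
\]
As $\kappa>s$ and $u<p$, the first claim follows from Young's inequality for sequences and the maximal theorem.

Now let $o(x',R)=\min_{\tilde\gamma}\sup_{|y'-x'|<R}|\nabla\gamma-\nabla\tilde\gamma|$. This is comparable to the oscillation of $\nabla\gamma$ in the supremum norm, because averaged Taylor polynomials commute with differentiation. Since $s-1/p_0>(d-1)/p_0$, the function $\nabla\gamma$ is bounded, and the Besov part of the same theorem applies to these oscillations. It gives
\[
\sum_{R<1}R^{1-sp_0}\|o(\cdot,R)\|_{L^{p_0}}^{p_0}\lesssim1 .
\]
Put $\tau=|x_d-\gamma(x')|$. As before, $\beta_\gamma(x,r)\lesssim1+\sum_{\max\{r,\tau\}\le R<1}R^{-\kappa}o(x',R)$. Bounding the $\ell^q$ norm by the $\ell^1$ norm,
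\[
\mathcal S\beta_\gamma(x)\lesssim1+\sum_{\tau\le R<1}R^{-s}o(x',R).
\]
Now apply Hardy's inequality $\int_0^1(\sum_{\tau\le R<1}c_R)^{p_0}d\tau\lesssim\sum_{R<1}R\,c_R^{p_0}$ and integrate in $x'$.
\end{proof}

In the opposite direction we use the atomic decomposition, which needs no moment conditions because $s>0$ and $p,q>1$.

\begin{lemma}[{see \cite[Theorem 1.19]{Tr3}}]\label{lemAtoms}
For each dyadic cube $Q$ with side length $\ell(Q)\le1$, let $b_Q$ be supported in $2Q$ and satisfy $|\partial^\alpha b_Q|\le c_Q\ell(Q)^{-|\alpha|}$ for $|\alpha|\le\lfloor s\rfloor+1$. Then
\[
\Big\|\sum_Qb_Q\Big\|_{F^s_{p,q}}\lesssim\Big\|\Big(\sum_Q(\ell(Q)^{-s}c_Q\chi_Q)^q\Big)^{1/q}\Big\|_{L^p},
\]
and the series converges in $F^s_{p,q}$ when the right-hand side is finite.
\end{lemma}

\section{Even operators across an interface}\label{secJump}

In this section and the next, $u$, $k$ and $\kappa\in(k,k+1)$ are arbitrary. We first let $T$ act on $Y$, as in \cite{CZ}.

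\begin{lemma}\label{lemExtension}
There is a bounded linear map $T^\circ:Y\to Y$ such that $\widehat{T^\circ f}=m\widehat f$ away from the origin. If $f$ has compact support, then $T^\circ f-Tf\in\PP$. If $f=0$ in $B_\rho$ and $\rho\ge4R\ge4$, then
\begin{equation}\label{eqTail}
\av{T^\circ f}R\lesssim R^{k+1}\rho^{\kappa-k-1}\nn f1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nn f1=1$. Write $f=\sum_{n\ge0}f_n$, where $f_0$ is the part of $f$ in $B_1$ and $f_n$ is its part in $B_{2^n}\setminus B_{2^{n-1}}$. For $n\ge1$ the kernel bounds give $|\nabla^iTf_n|\lesssim2^{n(\kappa-i)}$ in $B_{2^{n-2}}$. Let $P_n$ be the Taylor polynomial of degree $k$ of $Tf_n$ at $0$, and let $P_0=0$.

Let $R\ge1$. If $2^n\ge4R$, then $\av{Tf_n-P_n}R\lesssim2^{n\kappa}(2^{-n}R)^{k+1}$. If $2^n<4R$, the boundedness of $T$ in $L^u$ gives $\av{Tf_n-P_n}R\lesssim2^{n\kappa}(2^{-n}R)^k$. Since $k<\kappa<k+1$, the sum $T^\circ f=\sum_n(Tf_n-P_n)$ has all the stated properties.
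\end{proof}

Thus $T$ is well defined on $Y$ modulo $\PP$, and it annihilates $\PP$. By dilation,
\begin{equation}\label{eqTY}
\sn{Tf}r\lesssim\sn fr\qquad\text{for all }r>0.
\end{equation}
The constant is uniform when the symbol varies in a bounded subset of $C^\infty(\mathbb S^{d-1})$.

We now describe the situation seen after zooming in at a point. Let $D_1,\dots,D_J$ be open sets, nested or disjoint, whose boundaries have measure zero, and keep the notation of Section \ref{secDomains}. Given bounded matrix functions $\mu$ and $\mu_a$ on $\R^d$, and $0<r\le1$, put
\[
L=I-T\mu,\qquad L_a=I-T\mu_a,\qquad r_j=\max\{r,\dist(0,\Gamma_j)\}.
\]

\begin{definition}\label{defNormal}
These data are in \emph{normal position down to scale $r$}, with constant $M_1$, if the following hold.
\begin{itemize}
\item[(N1)] $\|\mu\|_{L^\infty}\le M_1$, and $\|f\|_{L^u}\le M_1\|Lf\|_{L^u}$ for all $f\in L^u(\R^d)$.
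\item[(N2)] For each $a$ we have $\mu=\mu_a$ in $\Omega_a\cap B_1$ and $\|\mu_a\|_{L^\infty}+\sn{\mu_a}r\le M_1$. Moreover, $|(I-m(\xi)\mu_a(y))^{-1}|\le M_1$ for $y\in B_1$ and $\xi\ne0$.
\item[(N3)] If $\Gamma_j$ meets $B_1$, then after a rotation $D_j$ coincides in $B_2$ with $\{y_d>\gamma(y')\}$, where $|\nabla\gamma|\le M_1$. Moreover, some polynomial $\tilde\gamma$ of degree at most $k+1$ satisfies
\[
|\nabla\gamma(y')-\nabla\tilde\gamma(y')|\le M_1(r_j+|y'|)^\kappa\qquad\text{for all }y'.
\]
\end{itemize}
\end{definition}

Assume normal position for the rest of the section. Choose $\tilde\mu_a\in\PP$ with $\nn{\mu_a-\tilde\mu_a}r\le M_1$. The coefficients of $\tilde\mu_a$ and of $\nabla\tilde\gamma$ are bounded, as one sees by looking at the unit ball.

For $P\in\PP$, consider the difference between $\mu_aP$ and the Taylor polynomial of degree $k$ of $\tilde\mu_aP$ at $0$. Its average on $B_R$ is $O(R^\kappa|P|_1)$ for $r\le R\le1$, and $O(R^k|P|_1)$ for $R\ge1$. By \eqref{eqTY},
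\begin{equation}\label{eqNoJump}
\sn{L_aP}r\lesssim|P|_1 .
\end{equation}

The next lemma is the analogous statement in the presence of a jump.

\begin{lemma}\label{lemJump}
For all $j$ and $a$ there is a linear bijection $\Lambda_{j,a}$ of $\PP$ such that
\begin{align}
\sn{L_a(\chi_jP)-\chi_j\Lambda_{j,a}P}r&\lesssim|P|_1,\label{eqJump}\\
|\Lambda_{j,a}P|_R&\approx|P|_R\qquad\text{for }\min\{r_j,1\}\le R\le1.\label{eqIso}
\end{align}
\end{lemma}

\begin{proof}
Let $|P|_1\le1$, and write $f\equiv g$ when $\sn{f-g}r\lesssim1$. By \eqref{eqNoJump} we may replace $\chi_j$ by $\sigma=\chi_j-\chi_j(0)$ in \eqref{eqJump}. Since $\sigma$ vanishes in the ball of radius $\dist(0,\Gamma_j)$,
\begin{equation}\label{eqSigma}
|e(y)|\lesssim(r_j+|y|)^\kappa\quad\Longrightarrow\quad\nn{\sigma e}r\lesssim1 .
\end{equation}
Let $\delta\in(0,1)$ be a small constant, to be fixed at the end. If $r_j>\delta$, then \eqref{eqSigma} applies to $P$ and to $\mu_aP$, and we take $\Lambda_{j,a}=I$. So assume that $r_j\le\delta$.

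\emph{Step 1: coordinates.} We may replace $D_j$ by the whole epigraph in (N3), because a function which vanishes in $B_2$ and is $O(|y|^k)$ has bounded norm $\nn\cdot r$. We may also assume that $\tilde\gamma(0)=\gamma(0)$. The point $z=(0,\gamma(0))$ satisfies $|z|\lesssim r_j$. Introduce the affine coordinates
\[
x'=y',\qquad x_d=y_d-\gamma(0)-\nabla\tilde\gamma(0)\cdot y'
\]
centered at $z$. They are uniformly bi-Lipschitz, and $r_j+|x|\approx r_j+|y|$. Monomials, derivatives, graphs and symbols now refer to these coordinates, while the norms still refer to the original balls. The new symbol is $m$ composed with a linear map, so it stays in a bounded set of even symbols. Now $\tilde\gamma$ vanishes to second order at $0$, and
\begin{equation}\label{eqGraphs}
|\gamma-\tilde\gamma|+|\nabla\gamma-\nabla\tilde\gamma|\lesssim(r_j+|x'|)^\kappa\qquad\text{for }|x'|\le1 .
\end{equation}
Define the \emph{rank} of a monomial $x^\alpha$ as the pair $(|\alpha|,\alpha_d)$, ordered lexicographically.

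\emph{Step 2: tangential derivatives of a primitive.} Let
\[
\Psi(x)=\int_{\gamma(x')}^{x_d}P(x',t)\,dt,\qquad\tilde\Psi(x)=\int_{\tilde\gamma(x')}^{x_d}P(x',t)\,dt .
\]
For $i<d$, let $Z_iP$ be the Taylor polynomial of degree $k$ of $\partial_i\tilde\Psi$ at $x=0$. We claim that $|\partial_i\Psi-Z_iP|\lesssim(r_j+|x|)^\kappa$. For $|x|\le1$ this follows from \eqref{eqGraphs} and Taylor's formula. For $|x|\ge1$ both terms are $O(|x|^k)$, because $\gamma$ is Lipschitz. By \eqref{eqSigma},
\begin{equation}\label{eqZ}
\sigma\,\partial_i\Psi\equiv\sigma Z_iP .
\end{equation}

The maps $Z_i$ are uniformly bounded on $\PP$, and they strictly increase the rank. Indeed, for $P=x'^\beta x_d^l$,
\[
(l+1)\,\partial_i\tilde\Psi=\partial_i(x'^\beta)\,x_d^{l+1}-\partial_i(x'^\beta\tilde\gamma^{l+1}).
\]
The first term has the same degree as $P$ and a higher power of $x_d$. The second vanishes at $0$ to order at least $|\beta|+2l+1$. Consequently, all sufficiently long products of the $Z_i$ vanish.

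\emph{Step 3: evenness.} There are smooth even symbols $m_i$, homogeneous of degree $0$, such that
\[
\xi_d\big(m(\xi)-m(e_d)\big)=\sum_{i<d}\xi_i\,m_i(\xi).
\]
Near both poles $\pm e_d$ we have $m(\xi)=m(\xi'/\xi_d,1)$, so there we may take $m_i(\xi)=\int_0^1(\partial_im)(t\xi'/\xi_d,1)\,dt$. Away from the poles we may take $m_i=\xi_i\xi_d(m-m(e_d))/|\xi'|^2$. An even homogeneous cutoff glues the two choices.

Let $T_i$ be the operator with symbol $m_i$. Then $T\partial_d=m(e_d)\partial_d+\sum_iT_i\partial_i$ modulo polynomials. We apply this to $\sigma\Psi$. Since $\Psi$ is locally Lipschitz and vanishes on the graph of $\gamma$, we have $\nabla(\sigma\Psi)=\sigma\nabla\Psi$. By \eqref{eqZ} and \eqref{eqTY},
\[
T(\sigma P)\equiv\sigma\,m(e_d)P+\sum_{i<d}T_i(\sigma Z_iP).
\]
The same formula holds for each $T_i$. By Step 2, its iteration stops after a bounded number of steps. Hence
\[
T(\sigma P)\equiv\sigma\widetilde TP,
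\]
where $\widetilde T$ is a uniformly bounded linear map of $\PP$ and $\widetilde T-m(e_d)$ strictly increases the rank.

\emph{Step 4: the coefficient.} Let $\widetilde MP$ be the Taylor polynomial of degree $k$ of $\tilde\mu_aP$ at $z$. Then $\sigma\mu_aP\equiv\sigma\widetilde MP$. On balls of radius at most $1$ this follows from (N2) and \eqref{eqSigma}, and on larger balls both sides are $O(R^k)$. So \eqref{eqJump} holds with
\[
\Lambda_{j,a}=I-\widetilde T\widetilde M=\big(I-m(e_d)\tilde\mu_a(z)\big)+\text{a map which strictly increases the rank}.
\]
Since $\av{\mu_a-\tilde\mu_a(z)}{r_j}\lesssim r_j^\kappa+r_j$, condition (N2) shows that the matrix in parentheses has an inverse of norm at most $2M_1$, provided that $\delta$ is small. The inverse of $\Lambda_{j,a}$ is then a finite Neumann series. Thus $\Lambda_{j,a}^{\pm1}$ are uniformly bounded and map each monomial to a combination of monomials of equal or higher degree. For $r_j\le R\le1$ we have $|\sum c_\alpha x^\alpha|_R\approx\sum|c_\alpha|R^{|\alpha|}$, and \eqref{eqIso} follows.
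\end{proof}

For a tuple $P$ define
\[
\RR_jP=L_j(\chi_jP_j)-L_{j'}(\chi_jP_{j'}),\qquad\CC_jP=\Lambda_{j,j}P_j-\Lambda_{j,j'}P_{j'} .
\]
Unlike $\CC_j$, the expression $\RR_j$ does not depend on the point or the scale at which we look. By \eqref{eqTree}, $LP$ equals $L_0P_0+\sum_j\RR_jP$, up to $T$ applied to a function which vanishes in $B_1$ and is $O(|P||y|^k)$. So \eqref{eqNoJump} and \eqref{eqJump} give
\begin{equation}\label{eqLP}
\sn{\RR_jP-\chi_j\CC_jP}r\lesssim|P|,\qquad\Big[LP-\sum_j\chi_j\CC_jP\Big]_{(r)}\lesssim|P| .
\end{equation}

The next lemma gives control in pieces which are too thin to be seen in $L^u$.

\begin{lemma}\label{lemThin}
Let $P$ be a tuple and $K=|P|+\nn Pr+\sum_j\sn{\RR_jP}r$. Then $|P_a|_r\lesssim r^\kappa K$ whenever $\Omega_a$ meets $B_r$.
\end{lemma}

\begin{proof}
Some piece $\Omega_b$ fills a fraction at least $1/(J+1)$ of $B_r$, and then $|P_b|_r\lesssim r^\kappa K$ by \eqref{eqPolynomials}. Let $(j,j')$ be an edge of the path from $b$ to $a$. By Lemma \ref{lemPath}, $\Gamma_j$ meets $B_r$. By \eqref{eqLP} there is $P'\in\PP$ with $\av{\chi_j\CC_jP-P'}{2r}\lesssim r^\kappa K$.

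By (N3), both $D_j$ and its complement fill a fixed fraction of $B_{2r}$. Using \eqref{eqPolynomials} on each of them, we get $|\CC_jP|_r\lesssim r^\kappa K$. By \eqref{eqIso}, the desired bound passes from either end of the edge to the other.
\end{proof}

\section{Laminates and the Key Lemma}\label{secKey}

We begin with a Liouville theorem for coefficients which depend on one variable.

\begin{lemma}\label{lemLiouville}
Let $\mu=\mu(x_d)$ satisfy (N1), and let $I-m(e_d)\mu(x_d)$ be invertible for a.e.\ $x_d$. Then the space $\VV_\infty=\{v\in Y:\sn{Lv}1=0\}$ has dimension at most $\dim\PP$.
\end{lemma}

\begin{proof}
Let $v\in\VV_\infty$, so that $\widehat v=m\,\widehat{\mu v}$ away from the origin. We first show that $v$ is a polynomial in $x'$. For a symbol $b$, write $b(D)$ for the associated Fourier multiplier.

Take $\varphi,\varphi_1\in C_c^\infty(\R^{d-1}\setminus\{0\})$ with $\varphi_1\varphi=\varphi$, regarded as functions of $\xi'$, and let $w=\varphi(D)v$. Multipliers in $\xi'$ commute with $\mu$. Therefore
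\begin{equation}\label{eqTangential}
w=(m\varphi_1)(D)(\mu w),\qquad w=\varphi_1(D)w .
\end{equation}
Let $b$ be $m\varphi_1$ or $\varphi_1$. Every derivative of $b$ is a multiplier of $L^u$, since it is a sum of products of a Mikhlin multiplier and a test function of $\xi'$.

Let $\pi(x)=(1+\varepsilon^2|x|^2)^l$ with $0<\varepsilon\le1$, where the integer $l$ is so large that $f=w/\pi\in L^u$. By Leibniz's formula, $b(D)(\pi f)-\pi\,b(D)f$ is a finite linear combination of terms $(\partial^\alpha\pi)(\partial^\alpha b)(D)f$ with $\alpha\ne0$. For these $\alpha$ we have $|\partial^\alpha\pi|\le C\varepsilon\pi$. The same applies to $\mu f$. So \eqref{eqTangential} yields
\[
\|f-T\mu\,\varphi_1(D)f\|_{L^u}+\|f-\varphi_1(D)f\|_{L^u}\le C\varepsilon\|f\|_{L^u},
\]
with $C$ independent of $\varepsilon$. Hence $\|Lf\|_{L^u}\le C'\varepsilon\|f\|_{L^u}$, and (N1) forces $f=0$ for small $\varepsilon$.

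Thus the tempered distribution $\widehat v$ is supported in $\{\xi'=0\}$. It follows that $v=\sum_{|\alpha|\le n}x'^\alpha v_\alpha(x_d)$ for some $n$. Since $v\in Y$, the $L^u$ average of $v_\alpha$ on $[-R,R]$ is $O(R^{\kappa-|\alpha|})$ as $R\to\infty$.

Let $|\alpha|=n$ and apply $\partial_{x'}^\alpha$ to the equation. On functions of $x_d$ alone, $T$ acts as the constant $m(e_d)$ modulo polynomials, because $m$ is even. So
\[
\big(I-m(e_d)\mu(x_d)\big)v_\alpha(x_d)
\]
is a polynomial in $x_d$, and it determines $v_\alpha$. By the growth bound it has degree at most $k-n$, and it vanishes if $n>k$. Filtering $\VV_\infty$ by the degree in $x'$, we obtain
\[
\dim\VV_\infty\le N\sum_{|\alpha|\le k}(k-|\alpha|+1)=\dim\PP .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemCompact}
Let $\mu^n$ satisfy (N1) with a fixed constant, and let $\mu^n\to\mu$ a.e. Put $L^n=I-T\mu^n$. If $\nn{v_n}1\lesssim1$ and $\sn{L^nv_n}1\to0$, then a subsequence of $v_n$ converges in $L^u_{loc}$ to some $v\in Y$ with $\sn{Lv}1=0$.
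\end{lemma}

\begin{proof}
We have $v_n-T^\circ(\mu^nv_n)=P_n+e_n$, with $P_n$ bounded in $\PP$ and $\nn{e_n}1\to0$. Passing to a subsequence, $P_n$ converges and $v_n$ converges weakly in $L^u_{loc}$ to some $v\in Y$.

Fix $\eta\in C_c^\infty$. The operator $Wf=\eta T^\circ f-T(\eta f)$ is compact from $Y$ to $L^u(\R^d)$. Indeed, on functions supported in $B_\rho$ it is the compact commutator $[\eta,T]$ plus an operator of finite rank. On functions vanishing in $B_\rho$, its norm tends to $0$ as $\rho\to\infty$ by \eqref{eqTail}. Therefore
\[
L^n(\eta v_n)=\eta(P_n+e_n)+W(\mu^nv_n)
\]
is precompact in $L^u$. It converges weakly to $L(\eta v)$, so it converges in norm. Also $L^n(\eta v)\to L(\eta v)$ in $L^u$. Now (N1) gives $\|\eta(v_n-v)\|_{L^u}\to0$. Finally, \eqref{eqTail} shows that $T^\circ(\mu^nv_n)\to T^\circ(\mu v)$ in $L^u_{loc}$, so the equation passes to the limit.
\end{proof}

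\begin{klemma}\label{lemKey}
Assume normal position down to scale $r$. Let $h,g_0,\dots,g_J\in Y$ and $g=\sum_a\chi_{\Omega_a}g_a$, and put
\[
\NN=\nn h1+\sn{Lh-g}r+\sum_a\big(\sn{g_a}r+\nn{g_a}1\big).
\]
Then there is a tuple $P$ such that
\[
|P|+\nn{h-P}r+\sum_j\sn{\RR_jP-\chi_j(g_j-g_{j'})}r\lesssim\NN .
\]
In particular, $\av hr\lesssim\NN$.
\end{klemma}

\begin{proof}
\emph{Step 1: the space of approximants.} Let $\VV$ be the space of tuples $H$ with $\CC_jH=0$ for all $j$. Fix $c$ such that $\Omega_c$ meets $B_r$. The indices form a tree and the maps $\Lambda_{j,a}$ are bijective, so $H\mapsto H_c$ is a bijection from $\VV$ onto $\PP$. By \eqref{eqIso}, $|H|\approx|H_c|_1$.

Let $r\le R\le1$. By Lemma \ref{lemPath} and \eqref{eqIso}, $|H_a|_R\approx|H_c|_R$ for every piece $\Omega_a$ which meets $B_R$. One of these pieces fills a fixed fraction of the ball. Hence, by \eqref{eqPolynomials} and \eqref{eqLP}, for $H\in\VV$ and $R'\ge R$ we have
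\begin{equation}\label{eqV}
\av HR\approx|H_c|_R,\qquad\av H{R'}\lesssim(R'/R)^k\av HR,\qquad\sn{LH}r\lesssim|H|\lesssim R^{-k}\av HR .
\end{equation}

\emph{Step 2: reduction.} We will prove that for every $w\in Y$ there is $H\in\VV$ with
\begin{equation}\label{eqClaim}
|H|+\nn{w-H}r\lesssim\nn w1+\sn{Lw}r .
\end{equation}
This implies the lemma. Indeed, choose $\tilde g_a\in\PP$ with $\nn{g_a-\tilde g_a}r=\sn{g_a}r$, so that $|\tilde g_a|_1\lesssim\NN$. Going down the tree, we find a tuple $G$ with $G_0=0$ and $\CC_jG=\tilde g_j-\tilde g_{j'}$ for all $j$. It satisfies $|G|\lesssim\NN$. By \eqref{eqTree} and \eqref{eqLP}, $\sn{LG-g}r\lesssim\NN$. Apply \eqref{eqClaim} to $w=h-G$ and take $P=G+H$. Since $\CC_jP=\tilde g_j-\tilde g_{j'}$, the bound for $\RR_jP$ follows from \eqref{eqLP}.

\emph{Step 3: comparison of scales.} For $r\le R\le1$, let $H^R\in\VV$ minimize $\av{w-H}R$, and call the minimum $E(R)$. Put
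\[
\Theta=\sup_{r\le R\le1}R^{-\kappa}E(R),
\]
which is finite because $r>0$. If $R\le R'\le\min\{2R,1\}$, then $\av{H^R-H^{R'}}R\lesssim E(R')$. We sum these inequalities over dyadic scales, using \eqref{eqV}, $\kappa>k$ and $|H^1|\lesssim\nn w1$. The result is
\begin{align}
|H^R|&\lesssim\nn w1+\sum_{R\le2^{-i}\le1}2^{ik}E(2^{-i})\lesssim\nn w1+\Theta,\label{eqSize}\\
\nn{w-H^R}R&\lesssim\nn w1+\Theta.\label{eqGrowth}
\end{align}
So \eqref{eqClaim} holds with $H=H^r$ once we show that $\Theta\lesssim\nn w1+\sn{Lw}r$.

\emph{Step 4: blow-up.} Suppose that this fails. Then there is a sequence of data in normal position down to scales $r^n$, with the same $T$ and $M_1$ and the same tree, and there are functions $w_n$ such that
\[
\Theta_n=1,\qquad\nn{w_n}1+\sn{L^nw_n}{r^n}\to0 .
\]
Choose $R_n\in[r^n,1]$ with $E_n(R_n)\ge R_n^\kappa/2$. We have
\[
E_n(R)\le\min\{R^\kappa,R^{-d/u}\nn{w_n}1\}.
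\]
This shows that $R_n\to0$. By \eqref{eqSize} and dominated convergence, it also shows that $|H_n^{R_n}|\to0$.

Let $\widehat\mu^n(y)=\mu^n(R_ny)$ and $\widehat L^n=I-T\widehat\mu^n$, and define
\[
v_n(y)=R_n^{-\kappa}\,(w_n-H_n^{R_n})(R_ny).
\]
By \eqref{eqGrowth}, $\nn{v_n}1\lesssim1$. By \eqref{eqV},
\[
\sn{\widehat L^nv_n}1\lesssim\sn{L^nw_n}{r^n}+|H_n^{R_n}|\to0 .
\]
Fix a basis $\{P^i\}$ of $\PP$. Let $G^i_n$ be the element of $\VV_n$ whose $c$-th component is $P^i(\cdot/R_n)$, and put $e^i_n=G_n^i(R_n\,\cdot)$. By \eqref{eqV}, $\nn{e_n^i}1\lesssim1$ and $\sn{\widehat L^ne^i_n}1\lesssim R_n^{\kappa-k}\to0$. Moreover, \eqref{eqV} and the minimality of $H_n^{R_n}$ give, for all scalars $t_i$,
\begin{equation}\label{eqIndependent}
\Big\langle\sum_it_ie_n^i\Big\rangle_1\approx\sum_i|t_i|,\qquad\Big\langle v_n-\sum_it_ie^i_n\Big\rangle_1\ge\frac12 .
\end{equation}

We now identify the limit of the coefficients, passing to subsequences as needed. By (N2) and $R_n\ge r^n$, each $\mu_a^n(R_n\,\cdot)$ converges in $L^u_{loc}$ to a constant matrix $A_a$, and $I-m(\xi)A_a$ is invertible for all $\xi\neq0$. If $\dist(0,\Gamma_j^n)/R_n\to\infty$, then $\chi_j^n(R_n\,\cdot)$ converges to $0$ or to $1$. Otherwise we may assume that $r_j^n\lesssim R_n$. Then (N3) shows that $\nabla\gamma-\nabla\tilde\gamma(0)\to0$ uniformly on balls of radius $O(R_n)$. In this case $\chi_j^n(R_n\,\cdot)$ converges to the characteristic function of a half-space.

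Any two of the limit half-spaces are nested or disjoint, so their boundaries are parallel. Thus $\widehat\mu^n$ converges a.e.\ to a function $\mu^\infty$ of one variable with values among the $A_a$. Condition (N1) is invariant under dilations and passes to this limit. After a rotation, Lemma \ref{lemLiouville} applies to $\mu^\infty$.

By Lemma \ref{lemCompact}, $v_n$ and the $e_n^i$ converge in $L^u_{loc}$, along a subsequence, to elements of $\VV_\infty$. By \eqref{eqIndependent}, these $1+\dim\PP$ limits are linearly independent. This contradicts Lemma \ref{lemLiouville}.
\end{proof}

\section{Inverting the truncated operator}\label{secProofs}

\begin{proof}[Proof of Theorem \ref{theoEstimate}]
Extend $\mu$ by zero and let $L=I-T\mu$ act on functions on $\R^d$. With respect to $L^2(\Omega)\oplus L^2(\Omega^c)$, this operator is triangular, with diagonal entries $I-T_\Omega\mu$ and $I$. So $L$ is invertible in $L^2(\R^d)$, and $(I-T_\Omega\mu)^{-1}g=\chi_\Omega L^{-1}(\chi_\Omega g)$.

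\emph{Step 1: reaching normal position.} Choose extensions $\mu_j$ of $\mu|_{\Omega_j}$ with $\|\mu_j\|_{F^s_{p_0,q}}\le2M$, and let $\mu_0=0$. Fix $0<\alpha<\min\{1,s-d/p_0\}$. By the Sobolev embedding, the $\mu_a$ and the gradients of the graphs in Definition \ref{defComposite} are bounded in $C^\alpha$.

Dilating the inequality $\|f\|_{L^2}\lesssim\|Lf\|_{L^2}$ around a point $y\in\Omega_a$, we obtain the same inequality for $I-T\mu_a(y)$. By Plancherel's theorem, $|(I-m(\xi)\mu_a(y))^{-1}|\lesssim1$ for all $\xi\ne0$. By continuity there is a constant $0<\varepsilon\le\min\{1,1/(5M)\}$, with $\varepsilon\approx1$, such that this bound persists when $\dist(y,\Omega_a)<4\varepsilon$.

Fix $x_0\in\R^d$. If $\Omega_a$ does not meet $B(x_0,2\varepsilon)$, replace $\mu_a$ by $0$. If $\Gamma_j$ meets $B(x_0,2\varepsilon)$, choose coordinates and a graph $\gamma_j$ which describe $D_j$ in $B(x_0,3\varepsilon)$. Given $u$, $k$ and $\kappa$, define for $x\in B(x_0,\varepsilon)$
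\[
\omega(x,r)=\varepsilon^{-\kappa}+\sum_a\sn{\mu_a}{x,r}+\sum_j\beta_{\gamma_j}(x,r),
\]
where each $\beta_{\gamma_j}$ is computed in its own coordinates.

Suppose that $L$ is bounded below in $L^u$ and that
\begin{equation}\label{eqLambda}
0<r\le\lambda\le\varepsilon,\qquad\lambda^\kappa\omega(x,r)\lesssim1 .
\end{equation}
Then the change of variables $y\mapsto x+\lambda y$ puts the data in normal position down to scale $r/\lambda$, with a uniform constant. Indeed, it turns $\sn f{x,r}$ into $\lambda^\kappa\sn f{x,r}$, and likewise for $\beta_{\gamma_j}$. Moreover, $|x_d-\gamma_j(x')|\lesssim\dist(x,\Gamma_j)$ when $\Gamma_j$ meets $B(x,\lambda)$.

\emph{Step 2: Lebesgue spaces.} In this step the averages are taken in $L^2$, with $k=0$ and $\kappa=\alpha$. Then $\omega\lesssim1$, so \eqref{eqLambda} holds for all $r\le\lambda\le\varepsilon$. Let $g\in L^2$ and $h=L^{-1}g$. If $g$ vanishes in $B(x,\lambda)$, we apply the Key Lemma with $g_a=0$ and let $r\to0$. At Lebesgue points $x$ of $h$ we get
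\begin{equation}\label{eqLipschitz}
|h(x)|\lesssim\sup_{R\ge\lambda}\big(\av h{x,R}+\av g{x,R}\big).
\end{equation}

The same holds for every $\lambda>\varepsilon$. For $\lambda\le4M$ it follows from the case $\lambda=\varepsilon$. For $\lambda>4M$ there are two possibilities. If $\Omega\subset B(x,\lambda)$, then $\mu g=0$, so $h=g$ vanishes near $x$. Otherwise $R=\dist(x,\Omega)\ge\lambda/2$, and $|h(x)|=|T(\mu h)(x)|\lesssim\av h{x,2R}$.

We use the following case of \cite[Theorem 3.1]{AM}, a variant of the real variable method in \cite{Sh}. Let $\mathcal M$ be the maximal operator, and let $F\in L^1$ and $G$ be nonnegative. Suppose that on every cube $Q$ we have $F\le G_Q+H_Q$, with nonnegative terms such that
\[
\fint_QG_Q\le G(y),\qquad\|H_Q\|_{L^\infty(Q)}\lesssim\mathcal MF(y)+G(y)\qquad\text{for all }y\in Q.
\]
Then $\|F\|_{L^\tau}\lesssim\|G\|_{L^\tau}$ for $1<\tau<\infty$.

Take $F=|L^{-1}g|^2$ and $G=C\mathcal M(|g|^2)$. Split $g=g'+g''$ with $g'=g\chi_{3Q}$, and put $G_Q=2|L^{-1}g'|^2$ and $H_Q=2|L^{-1}g''|^2$. The first hypothesis follows from the $L^2$ bound. The second follows from \eqref{eqLipschitz} for $g''$ with $\lambda=\ell(Q)$, together with the $L^2$ bound for $L^{-1}g'$. Hence $L^{-1}$ is bounded in $L^u$ for $2<u<\infty$.

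The identity
\begin{equation}\label{eqSwap}
(I-AB)^{-1}=I+A(I-BA)^{-1}B
\end{equation}
shows that $I-T^*\mu^*$ is invertible in $L^2$, since $L^*=I-\mu^*T^*$ is. So the preceding argument applies to $I-T^*\mu^*$. Using \eqref{eqSwap} again, $(L^*)^{-1}$ is bounded in $L^u$ for $u>2$. By duality and density, $L$ is invertible in $L^u$ for all $1<u<\infty$, and the inverses agree on common domains.

Now let $\|g\|_{X^s_{p,q}}=1$, extend $g$ by zero and put $h=L^{-1}g$. Choose extensions $g_j$ of $g|_{\Omega_j}$ with $\|g_j\|_{F^s_{p,q}}\le2$, and let $g_0=0$. Define $t\in(p,\infty]$ by $1/t=1/p-1/p_0$. Since $s>d/p_0$, we have $F^s_{p,q}\subset L^t$. We claim that
\begin{equation}\label{eqLt}
\|h\|_{L^t}+\sum_a\|g_a\|_{L^t}\lesssim1 .
\end{equation}
For $t<\infty$ this has just been proved. If $t=\infty$, then $p=p_0$, so the $g_a$ are bounded in $C^\alpha$ and $\|h\|_{L^2}\lesssim1$. The Key Lemma with $\lambda=\varepsilon$ then gives $\av h{x,r}\lesssim1$ for all $x$ and all $r\le\varepsilon$, and \eqref{eqLt} follows.

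\emph{Step 3: one tuple for each point and scale.} From now on $k=\lfloor s\rfloor$, $s<\kappa<k+1$ and $1<u<\min\{p,q\}$. By Step 2, $L$ is bounded below in $L^u$. For $x\in B(x_0,\varepsilon)$ and $r\le\varepsilon$, choose
\[
\lambda=\lambda(x,r)=\max\{r,\omega(x,r)^{-1/\kappa}\}.
\]
The functions $\mu_a$ and $\nabla\gamma_j$ are bounded, so $\omega(x,r)\lesssim r^{-\kappa}$. Hence $\lambda^\kappa\omega\approx1$, and \eqref{eqLambda} holds. Put
\[
\NN(x,r)=\nn h{x,\lambda}+\sum_a\big(\sn{g_a}{x,r}+\nn{g_a}{x,\lambda}\big),
\]
and set $\NN(x,r)=0$ for $r>\varepsilon$. The Key Lemma, written in the original variables, provides a tuple $P=P^{x,r}$ such that
\begin{equation}\label{eqTuple}
\lambda^{-\kappa}\max_a\sup_{B(x,\lambda)}|P_a|+\nn{h-P}{x,r}+\sum_j\sn{\RR_jP-\chi_j(g_j-g_{j'})}{x,r}\lesssim\NN(x,r).
\end{equation}

We have $\nn f{x,\lambda}\le\lambda^{-\kappa}f^*(x)\lesssim\omega(x,r)f^*(x)$, and therefore
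\[
\mathcal S\NN\lesssim\sum_a\mathcal S[g_a]+\Big(h^*+\sum_ag_a^*\Big)\mathcal S\omega .
\]
Lemma \ref{lemOscillation}, applied also with $p_0$ in place of $p$, gives $\|\mathcal S\omega\|_{L^{p_0}(B(x_0,\varepsilon))}\lesssim1$. By the same lemma, H\"older's inequality, \eqref{eqLt} and the maximal theorem,
\begin{equation}\label{eqSum}
\|\mathcal S\NN\|_{L^p(B(x_0,\varepsilon))}\lesssim1 .
\end{equation}

The function $\omega$ is slowly varying. So is $\lambda$, and since $\lambda\ge r$, so is $\NN$ in the range $r\le\varepsilon$. Let $y\in B(x_0,\varepsilon)$ with $|x-y|\le2r$, and let $r/2\le r'\le r$. Subtract the estimates \eqref{eqTuple} for $(x,r)$ and $(y,r')$. The functions $h$ and $g_a$ cancel. For the tuple $P^{x,r}-P^{y,r'}$, rescaled by $\lambda$, the quantity $K$ of Lemma \ref{lemThin} is thus $O(\lambda^\kappa\NN(x,r))$. That lemma gives
\begin{equation}\label{eqConsistent}
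\sup_{B(x,r)}|P_a^{x,r}-P_a^{y,r'}|\lesssim r^\kappa\NN(x,r)\qquad\text{whenever $\Omega_a$ meets }B(x,r).
\end{equation}

\emph{Step 4: construction of an extension.} Fix $a\ge1$ and $\eta\in C_c^\infty(B(x_0,\varepsilon/2))$. Let $\mathcal Q_n$ be the family of dyadic cubes of side $2^{-n}$. Let $\{\varphi_Q\}_{Q\in\mathcal Q_n}$ be a partition of unity with $\supp\varphi_Q\subset2Q$ and $|\partial^\beta\varphi_Q|\lesssim2^{n|\beta|}$. Put $\rho_n=2\sqrt d\,2^{-n}$, and let $n_0$ be the first integer with $\rho_{n_0}\le\varepsilon/4$.

We only consider $n\ge n_0$ and cubes $Q\in\mathcal Q_n$ such that $2Q$ meets $\supp\eta$. If $x_Q$ is the center of $Q$, write $P^Q=P^{x_Q,\rho_n}$ and $\NN_Q=\NN(x_Q,\rho_n)$. Define
\[
f_n=\eta\sum_{Q\in\mathcal Q_n}\varphi_QP_a^Q,\qquad b_Q=\eta\varphi_Q\sum_{Q'\in\mathcal Q_{n+1}}\varphi_{Q'}(P_a^{Q'}-P_a^Q),
\]
so that $f_{n+1}-f_n=\sum_{Q\in\mathcal Q_n}b_Q$. If $2Q$ meets $\Omega_a$, then \eqref{eqConsistent} gives $|\partial^\beta b_Q|\lesssim2^{n(|\beta|-\kappa)}\NN_Q$. We keep only those cubes, and set
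\[
f=f_{n_0}+\sum_{n\ge n_0}\ \sum_{Q\in\mathcal Q_n:\,2Q\cap\Omega_a\ne\emptyset}b_Q .
\]
By \eqref{eqTuple}, the terms of $f_{n_0}$ satisfy the same bounds as the $b_Q$ with $n=n_0$. By Lemma \ref{lemAtoms}, the slow variation of $\NN$ and \eqref{eqSum}, the series converges and $\|f\|_{F^s_{p,q}}\lesssim1$.

On $\Omega_a$ its partial sums are the functions $f_n$. By \eqref{eqTuple}, \eqref{eqSum} and $u<p$,
\[
\|\eta h-f_n\|_{L^u(\Omega_a)}^u\lesssim\sum_{Q\in\mathcal Q_n}|Q|\,(2^{-n\kappa}\NN_Q)^u\lesssim2^{-nsu}.
\]
So $f=\eta h$ in $\Omega_a$, and $\|\eta h\|_{F^s_{p,q}(\Omega_a)}\lesssim1$. Finally, cover $\overline\Omega$ by a bounded number of balls $B(x_0,\varepsilon/2)$ and sum over a partition of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoBounded}]
Apply Theorem \ref{theoEstimate} on $\C^{2N}$ to
\[
\mathbf T=\begin{pmatrix}0&0\\T&0\end{pmatrix},\qquad\boldsymbol\mu=\begin{pmatrix}\mu&0\\0&0\end{pmatrix}.
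\]
The inverse of $I-\mathbf T_\Omega\boldsymbol\mu$ is $I+\mathbf T_\Omega\boldsymbol\mu$, which maps $(f,0)$ to $(f,T_\Omega\mu f)$. So $T_\Omega\mu$ is bounded in $X^s_{p,q}$. Taking $T=I$ or $\mu=I$, we obtain all the generators of $\mathfrak A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Assume a). Write $I-S$ as a finite sum, indexed by $w$, of products $T_\Omega^{w,1}\mu_{w,1}\cdots T_\Omega^{w,n_w}\mu_{w,n_w}$. Consider the system in the unknowns $h$ and $h_{w,i}$ given by
\begin{gather*}
h-\sum_wT_\Omega^{w,1}\mu_{w,1}h_{w,1}=g,\\
h_{w,i}-T_\Omega^{w,i+1}\mu_{w,i+1}h_{w,i+1}=g_{w,i}\quad(1\le i<n_w),\qquad h_{w,n_w}-h=g_{w,n_w}.
\end{gather*}
Its matrix has the form $I-\mathbf T_\Omega\boldsymbol\mu$, with $\mathbf T$ even and $\boldsymbol\mu$ block diagonal. Eliminating the $h_{w,i}$ leaves an equation for $Sh$. So the system is invertible in $L^2(\Omega)$, and $S^{-1}g$ is the first component of its solution when all $g_{w,i}$ vanish. Theorems \ref{theoEstimate} and \ref{theoBounded} now give the last assertion of the theorem. Since $S^*$ also satisfies a), we get b).

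Conversely, assume b). The space $X=X^s_{p_0,q}$ is continuously and densely embedded in $L^2(\Omega)$. Let $U$ and $U'$ be the inverses of $S$ and $S^*$ in $X$. Then $U'U$ is bounded in $X$ and symmetric for the inner product of $L^2$. By a theorem of Lax \cite{La}, every such operator is bounded in the $L^2$ norm. As $\|Uf\|_{L^2}^2=\langle U'Uf,f\rangle$, the operator $U$ extends to $L^2(\Omega)$, where it inverts $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroBeltrami}]
The function $h=\bar\partial f\in L^2$ vanishes off $\Omega$, and $\partial f=1+\mathcal Bh$. So $(I-\boldsymbol\mu\mathbf T_\Omega)(h,\bar h)=(\mu+\nu,\bar\mu+\bar\nu)$, where
\[
\boldsymbol\mu=\begin{pmatrix}\mu&\nu\\\bar\nu&\bar\mu\end{pmatrix},\qquad\mathbf T=\begin{pmatrix}\mathcal B&0\\0&\overline{\mathcal B}\end{pmatrix},\qquad\overline{\mathcal B}\phi=\overline{\mathcal B\bar\phi}.
\]
The operator $\mathbf T$ is even and unitary in $L^2$, and $|\boldsymbol\mu|\le\theta$. By Theorem \ref{theoMain}, $h\in X^s_{p,q}$. By Theorem \ref{theoBounded}, $\partial f\in X^s_{p,q}$. On a bounded Lipschitz domain, a bounded function whose gradient is in $F^s_{p,q}$ belongs to $F^{s+1}_{p,q}$; see \cite[Proposition 4.21]{Tr4}.
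\end{proof}

\begin{proof}[Proof of Corollary \ref{coroSystems}]
Let $\Pi=\nabla\Delta^{-1}\Div$ and $\mu=I-A$. Then $L=I-\Pi\mu=(I-\Pi)+\Pi A$ is triangular with respect to the range and the kernel of $\Pi$. By the Lax-Milgram theorem, it has an inverse in $L^2(\R^d)$ whose norm is bounded in terms of $M$ and the indices. The same is then true of $I-\Pi_\Omega\mu$ in $L^2(\Omega)$.

A field $h\in L^p$ is a gradient with $\Div(Ah)=\Div F$ if and only if $Lh=\Pi F$. We have shown that $L$ is invertible in $L^p$, which gives existence and uniqueness. In $\Omega$ the equation reads $(I-\Pi_\Omega\mu)h=\Pi_\Omega F$, so Theorems \ref{theoBounded} and \ref{theoEstimate} give the estimate.
\end{proof}

We close with three comments.

\begin{remark}
The last proof only uses that $\Pi$ is an even Calder\'on-Zygmund operator and an orthogonal projection, and that $A$ is coercive on its range. It applies equally to the projections onto symmetric gradients, gradients of solenoidal fields and Hessians. These correspond to linear elasticity, the Stokes system and plates.
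\end{remark}

\begin{remark}
By Theorem \ref{theoMain}, the spectrum of $S\in\mathfrak A$ in $X^s_{p,q}$ is contained in its spectrum in $L^2(\Omega)$. In particular, the spectral radius of $\mu\mathcal B_\Omega$ in $X^s_{p,q}$ is at most $\|\mu\|_{L^\infty}$. So the Neumann series of the Beltrami equation converges in the Sobolev norm, however large the Sobolev norm of $\mu$ is.
\end{remark}

\begin{remark}
For $p=p_0$ the condition on the boundary cannot be relaxed in general. In the plane this follows from Tolsa's theorem \cite{To}. In any dimension, let $D_1$ be a $C^{1+\alpha}$ domain with normal $\mathbf n$, compactly contained in a ball $D_2$. For a constant vector $e$, the field $\Pi(\chi_{D_1}e)$ jumps by $(\mathbf n\cdot e)\mathbf n$ across $\partial D_1$. Hence the conclusion of Theorem \ref{theoBounded} forces $\mathbf n\otimes\mathbf n$ to be the trace of a function in $F^s_{p,q}$. For $d/p<s<1+1/p$, this says precisely that the boundary is of class $B^{s+1-1/p}_{p,p}$.

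For $sp\le d$ we prove only that our hypothesis is sufficient. The optimal one should be a Carleson measure condition, as in \cite{PT,DGW1}, and we do not determine it here.
\end{remark}

\end{document}
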